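# A short proof of the Buch–Kresch–Tamvakis–Yong formula for quiver coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buch, Kresch, Tamvakis and Yong proved that the quiver coefficients of a permutation count sequences of tableaux whose column words concatenate to a reduced word. We prove this by a short calculation in the nilCoxeter algebra. The generating function of the universal Schubert polynomials is a product with one factor for each vector bundle, and each factor is linear in the Chern classes of its bundle. Regrouping the product gives the theorem.

## 1. Introduction

Let $w\in S_{n+1}$, and let $\lambda=(\lambda^1,\dots,\lambda^{2n-1})$ be a sequence of partitions. Buch and Fulton [BF] attach to these data an integer $c^{(n)}_{w,\lambda}$, a *quiver coefficient*. Its definition is recalled in §2. The column word $\operatorname{col}(T)$ of a tableau $T$ is obtained by reading the columns from bottom to top and from left to right.

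**Theorem** (Buch–Kresch–Tamvakis–Yong [BKTY1, Theorem 1]). *The coefficient $c^{(n)}_{w,\lambda}$ equals the number of sequences $(T_1,\dots,T_{2n-1})$ of semistandard tableaux such that*

- *the shape of $T_i$ is conjugate to $\lambda^i$;*
- *the entries of $T_i$ are at most $\min(i,2n-i)$;*
- *$\operatorname{col}(T_1)\cdots\operatorname{col}(T_{2n-1})$ is a reduced word for $w$.*

### Earlier proofs

I know of two routes to this theorem.

The original proof [BKTY1] starts from the description of the coefficients by Fulton's universal Schubert polynomials, identity (2) below. It proves a vanishing statement geometrically and deduces Kirillov's Cauchy identity [K]. It uses that identity to split the quiver polynomial into pieces. It then identifies the pieces by means of Buch's theorem that Stanley symmetric functions occur in quiver polynomials [B1] and the Buch–Fulton rule for removing inessential bundles. The same plan is carried out in $K$-theory in [BKTY2].

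The second route specializes the component formula of Knutson, Miller and Shimozono [KMS], which is more general and covers all rank conditions. The specialization uses a bijection between minimal lace diagrams and reduced factorizations [KMS, Y]. The component formula has proofs through the Zelevinsky map [KMS, Y, B2]. The shortest proof I know is that of Buch, Fehér and Rimányi [BFR]. It uses the characterization of Thom polynomials by restriction equations, the stabilizers and Euler classes of quiver orbits, the combinatorics of lace diagrams, and specializations of double Schubert polynomials.

Both routes finish by quoting a tableau rule for Stanley symmetric functions [EG, FG]. The corollary of the theorem for *ordinary* Schubert polynomials has direct algebraic and combinatorial proofs [BKTY1, §4.2], [L]. Those proofs do not identify their coefficients as quiver coefficients.

### What is new

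We start from the same identity (2) as [BKTY1] and replace all the intermediate steps by one observation, equation (6). It shows that the tableau generating function is a product of factors, each linear in the Chern classes of one bundle. Fulton *defines* his polynomials by linear extension from ordinary Schubert polynomials. So it only remains to recognize ordinary Schubert polynomials, and this takes one divided difference.

The argument is in §4. It uses no vanishing theorem, Cauchy identity, splitting lemma, inessential bundles, lace diagrams or restriction equations, and it does not use [B1]. No geometry is used after (2). The two classical nilCoxeter lemmas we need, including the tableau rule that the earlier proofs quote, are proved in §5. Thus only the background in §2 and textbook facts about symmetric functions are taken as known.

## 2. Definitions and background

**Schur functions.** A *series* means a power series $z=1+z_1t+z_2t^2+\cdots$ over a commutative ring. For a partition $\alpha$, write the Schur function $s_\alpha$ as a polynomial in the elementary symmetric functions $e_i$, and let $s_\alpha[z]$ be its value at $e_i=z_i$. Thus $s_\alpha[c/d]$ is the determinant denoted $s_\alpha(c-d)$ in [BKTY1]. For a sequence $\lambda$ of $2n-1$ partitions and series $z(1),\dots,z(2n)$, put
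$$|\lambda|=\sum_i|\lambda^i|,\qquad s_\lambda[z(1),\dots,z(2n)]=\prod_{i=1}^{2n-1}s_{\lambda^i}[z(i+1)/z(i)].$$
We use the series
$$c(k)=\sum_{i=0}^kc_i(k)t^i,\qquad d(k)=\sum_{i=0}^kd_i(k)t^i,\qquad e(k)=\prod_{i=1}^k(1+x_it)=\sum_{i=0}^ke_i(k)t^i.$$
Here $c_0(k)=d_0(k)=1$, and the other $c_i(k)$, $d_i(k)$ and the $x_i$ are independent variables.

**Schubert polynomials.** Let $s_k=(k,k+1)$ and $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$. For $w\in S_{n+1}$, the Schubert polynomial $\mathfrak S_w(x)\in\mathbb Z[x_1,\dots,x_n]$ is homogeneous of degree $\ell(w)$, and $\mathfrak S_{\mathrm{id}}=1$. For $1\le k\le n$ one has [M]
$$\partial_k\mathfrak S_w=\begin{cases}\mathfrak S_{ws_k}&\text{if }\ell(ws_k)<\ell(w),\\0&\text{otherwise.}\end{cases}\tag{1}$$

The polynomial $\mathfrak S_w(x)$ is uniquely an integer combination of the products $e_{i_1}(1)\cdots e_{i_n}(n)$ with $0\le i_k\le k$. Fulton [F, §2] defines $\mathfrak S_w(c)$ to be the same combination of the products $c_{i_1}(1)\cdots c_{i_n}(n)$. He then sets
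$$\mathfrak S_w(c;d)=\sum_{\substack{vv'=w\\ \ell(v)+\ell(v')=\ell(w)}}(-1)^{\ell(v)}\,\mathfrak S_{v^{-1}}(d)\,\mathfrak S_{v'}(c).$$

**Quiver coefficients.** Let $E_1\to\cdots\to E_{2n}$ be maps of vector bundles on a smooth variety, with Chern polynomials $c_t(E_i)$. Let $r=(r_{ij})_{i\le j}$ be the array of ranks of the composites in some sequence of linear maps, with $r_{ii}=\operatorname{rank}E_i$. Let $\Omega_r$ be the subscheme where $\operatorname{rank}(E_i\to E_j)\le r_{ij}$ for all $i<j$. Its expected codimension is
$$D(r)=\sum_{i<j}(r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij}).$$
Buch and Fulton [BF, §§2.1–2.2] construct integers $c_\lambda(r)$, for $|\lambda|=D(r)$, with two properties. They are unchanged when the same $m\ge0$ is added to every $r_{ij}$. And whenever $\Omega_r$ has codimension $D(r)$,
$$[\Omega_r]=\sum_\lambda c_\lambda(r)\,s_\lambda[c_t(E_1),\dots,c_t(E_{2n})].$$

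Now consider $G_1\to\cdots\to G_n\to F_n\to\cdots\to F_1$, where $G_k$ and $F_k$ have rank $k$. For $w\in S_{n+1}$, let $r$ consist of the conditions
$$\operatorname{rank}(G_q\to F_p)\le r_w(p,q):=\#\{i\le p:w(i)\le q\},$$
with maximal rank allowed between two $G$'s or two $F$'s. Then $D(r)=\ell(w)$. One writes $\Omega_w=\Omega_r$ and $c^{(n)}_{w,\lambda}=c_\lambda(r)$, taken to be zero if $|\lambda|\ne\ell(w)$. Fulton [F, Proposition 3.4] proved that if $\Omega_w$ has codimension $\ell(w)$, then its class is $\mathfrak S_w(c;d)$, evaluated at $c(k)=c_t(F_k)$ and $d(k)=c_t(G_k)$.

Let $1^m\times w\in S_{m+n+1}$ fix $1,\dots,m$ and send $m+i$ to $m+w(i)$. Comparing the two formulas gives, for every $m\ge0$,
$$\mathfrak S_{1^m\times w}(c;d)=\sum_{|\lambda|=\ell(w)}c^{(n)}_{w,\lambda}\;s_\lambda[d(m+1),\dots,d(m+n),c(m+n),\dots,c(m+1)].\tag{2}$$

Here is the standard verification. The rank conditions of $1^m\times w$ are vacuous when $p\le m$ or $q\le m$. The remaining ones are those of $w$, increased by $m$. So both sides of (2) represent $\Omega_{1^m\times w}$. Take the tautological bundles on a product of large Grassmannians, and the universal maps on the total space of the sum of the Hom bundles. There the locus has the expected codimension, and the Chern classes satisfy no relation of degree $\ell(w)$ [BF, §§2.1–2.2]. Hence (2) is an identity of polynomials.

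*For $m=\ell(w)$, identity (2) determines its coefficients.* Indeed, its right side depends only on the $2n$ series modulo $t^{m+1}$, and their coefficients in degrees $1,\dots,m$ are independent variables. So we may specialize the $i$-th series to $y(1)\cdots y(i-1)$ modulo $t^{m+1}$, where the $y(j)$ are series with independent variable coefficients. The term indexed by $\lambda$ becomes $\prod_i s_{\lambda^i}[y(i)]$. These products are linearly independent because the Schur functions are.

## 3. The nilCoxeter algebra

The nilCoxeter algebra has a basis $u_w$, $w\in S_{n+1}$. The product $u_vu_w$ is $u_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$, and is zero otherwise. Scalars are central and are extended as needed. The elements $u_i=u_{s_i}$ satisfy
$$u_i^2=0,\qquad u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1},\qquad u_iu_j=u_ju_i\quad(|i-j|\ge2).$$
For a tableau $T$ with column word $a_1\cdots a_l$, put $u_T=u_{a_1}\cdots u_{a_l}$. This is $u_w$ if the word is a reduced word for $w$, and zero if the word is not reduced.

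For $0\le a\le k\le n$, put
$$A_{k,a}(x)=(1+xu_k)(1+xu_{k-1})\cdots(1+xu_{a+1}),\qquad A_k(x)=A_{k,0}(x).$$
Empty products equal $1$. For a series $z$, define
$$A_k[z]=\sum_Ts_{\alpha(T)}[z]\,u_T.\tag{3}$$
Here $T$ runs over the semistandard tableaux with entries at most $k$, including the empty one, and $\alpha(T)$ is the conjugate of the shape of $T$. Only finitely many terms are nonzero. Note that $A_0[z]=1$ and $A_k[1]=1$.

The next two lemmas are classical. They are proved in §5.

**Lemma 1** (Fomin–Stanley [FS]). *The product $A_{k,a}(x)A_{k,a}(y)$ is symmetric in $x$ and $y$.*

**Lemma 2** (Fomin–Greene [FG]). *For every $N\ge1$, we have $A_k[e(N)]=A_k(x_1)\cdots A_k(x_N)$.*

Let $*$ be the linear anti-automorphism given by $u_w^*=(-1)^{\ell(w)}u_{w^{-1}}$. For all series $y$ and $z$,
$$A_k[yz]=A_k[y]\,A_k[z],\qquad A_k[z]^*=A_k[z]^{-1}=A_k[1/z].\tag{4}$$
To see this, first let $y$ and $z$ be products of linear factors. Then $A_k[yz]=A_k[y]A_k[z]$ and $A_k[z]^*A_k[z]=1$, by Lemma 2 and the relation $(1-xu_i)(1+xu_i)=1$. Both identities are polynomial in finitely many coefficients of $y$ and $z$. Since elementary symmetric polynomials are algebraically independent, both hold for all series. Taking $y=1/z$ completes (4).

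Finally, put $\mathfrak S(c)=\sum_w\mathfrak S_w(c)\,u_w$. The definition of the double polynomials says exactly that
$$\sum_w\mathfrak S_w(c;d)\,u_w=\mathfrak S(d)^*\,\mathfrak S(c).\tag{5}$$

## 4. Proof of the theorem

For $1\le k\le n$, define
$$B_k[z]=A_k[z]\,A_{k-1}[z]^{-1}.$$

**Proposition.** $\ \mathfrak S(c)=B_n[c(n)]\cdots B_2[c(2)]\,B_1[c(1)]$.

*Proof.* We have $e(k)=e(k-1)(1+x_kt)$ and $A_k(x)A_{k-1}(x)^{-1}=1+xu_k$. So Lemma 2 and (4) give
$$B_k[e(k)]=A_k[e(k-1)]\;(1+x_ku_k)\;A_{k-1}[e(k-1)]^{-1}.\tag{6}$$
We use this equation twice.

*Step 1: linearity.* The left side of (6) is symmetric in $x_1,\dots,x_k$. The right side has degree at most one in $x_k$. Hence $B_k[e(k)]$ is symmetric and has degree at most one in every variable. It is therefore a linear combination of $e_0(k),\dots,e_k(k)$, with coefficients in the nilCoxeter algebra over $\mathbb Z$.

Since $e_1(k),\dots,e_k(k)$ are algebraically independent, $B_k[c(k)]$ is the same linear combination of $c_0(k),\dots,c_k(k)$. So the coefficient of each $u_w$ in $B_n[c(n)]\cdots B_1[c(1)]$ is an integer combination of the products $c_{i_1}(1)\cdots c_{i_n}(n)$. Write
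$$P=B_n[e(n)]\cdots B_1[e(1)]=\sum_wf_w\,u_w,\qquad f_w\in\mathbb Z[x_1,\dots,x_n].$$
By the definition of $\mathfrak S_w(c)$, it now suffices to show that $f_w=\mathfrak S_w(x)$.

*Step 2: one divided difference.* Fix $k$ with $1\le k\le n$, and substitute (6) for the factor $B_k[e(k)]$ of $P$. The product of everything to the right of $1+x_ku_k$ is $1$ if $k=1$. If $k\ge2$, it is
$$A_{k-1}[e(k-1)]^{-1}B_{k-1}[e(k-1)]\cdots B_1[e(1)]=A_{k-2}[e(k-1)]^{-1}B_{k-2}[e(k-2)]\cdots B_1[e(1)].$$
This involves only $u_1,\dots,u_{k-2}$, so it commutes with $u_k$. Thus
$$P=L\,(1+x_ku_k),$$
where $L$ depends on the variables only through the $e(j)$ with $j\ne k$. In particular $L$ is symmetric in $x_k$ and $x_{k+1}$. Since $u_k^2=0$, we get
$$\partial_kP=Lu_k=Pu_k.$$
Comparing coefficients of $u_w$ shows that the $f_w$ satisfy the recursion (1).

We conclude by induction on $\ell(w)$. By (1) and the induction hypothesis, $f_w-\mathfrak S_w(x)$ is killed by $\partial_1,\dots,\partial_n$. So it is symmetric in $x_1,\dots,x_{n+1}$. It does not involve $x_{n+1}$, so it is constant. The constant is zero, because $P=1$ at $x=0$. ∎

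*Proof of the Theorem.* Regrouping the Proposition by (4) gives
$$\mathfrak S(c)=A_n[c(n)]\;A_{n-1}\!\left[\frac{c(n-1)}{c(n)}\right]\cdots A_1\!\left[\frac{c(1)}{c(2)}\right].$$
By (4) and (5), therefore,
$$\begin{aligned}\sum_w\mathfrak S_w(c;d)\,u_w={}&A_1\!\left[\frac{d(2)}{d(1)}\right]\cdots A_{n-1}\!\left[\frac{d(n)}{d(n-1)}\right]A_n\!\left[\frac{c(n)}{d(n)}\right]\\&\times A_{n-1}\!\left[\frac{c(n-1)}{c(n)}\right]\cdots A_1\!\left[\frac{c(1)}{c(2)}\right].\end{aligned}\tag{7}$$

Apply (7) with $m+n$ in place of $n$. Expand each factor by (3), and take the coefficient of $u_{1^m\times w}$. The reduced words for $1^m\times w$ are those for $w$ with $m$ added to every letter. So the first $m$ and the last $m$ factors, whose tableaux have entries at most $m$, contribute only the empty tableau.

In the $i$-th of the remaining $2n-1$ factors, a contributing tableau has entries greater than $m$ and at most $m+\min(i,2n-i)$. Subtracting $m$ from every entry gives exactly the sequences in the Theorem. Writing $K_{w,\lambda}$ for their number, we obtain
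$$\mathfrak S_{1^m\times w}(c;d)=\sum_{|\lambda|=\ell(w)}K_{w,\lambda}\;s_\lambda[d(m+1),\dots,d(m+n),c(m+n),\dots,c(m+1)].$$
Comparison with (2) for $m=\ell(w)$ gives $c^{(n)}_{w,\lambda}=K_{w,\lambda}$. ∎

**Example.** For $n=2$, the Proposition reads
$$\mathfrak S(c)=\bigl(1+c_1(2)u_2+c_2(2)(u_1u_2-u_2u_1)\bigr)\bigl(1+c_1(1)u_1\bigr).$$
The coefficient of $u_2u_1$ is $\mathfrak S_{312}(c)=c_1(1)c_1(2)-c_2(2)$, in agreement with [F, §2].

**Remark.** The main ingredients of the original proof are now consequences. By (4) and the Proposition, the right side of (5) equals $\mathfrak S(d)^{-1}\mathfrak S(c)$.

- Inserting $\mathfrak S(b)\mathfrak S(b)^{-1}$ in the middle, for a third set of variables $b$, gives Kirillov's Cauchy identity.
- Setting $c(k)=d(k)$ for all $k>m$ cancels the factors $B_k$ with $k>m$. This is the vanishing statement [BKTY1, Proposition 1].
- By Lemma 2, the coefficient of $u_v$ in $A_k[z]$ is the Stanley symmetric function $F_v$ evaluated at $z$ if $v\in S_{k+1}$, and is zero otherwise. So (7) and its shifts give the expansion in products of Stanley functions [BKTY1, Theorem 3], which contains Buch's theorem [B1].

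## 5. Proofs of the two classical lemmas

These proofs use only the definitions in §3.

*Proof of Lemma 1.* Fix $a$ and use induction on $k$. For $k=a$ the product is $1$, and for $k=a+1$ it is $1+(x+y)u_k$. Let $k\ge a+2$, and put $p=u_k$ and $q=u_{k-1}$. Since $p$ commutes with $A_{k-2,a}(x)=(1-xq)A_{k-1,a}(x)$, we have
$$A_{k,a}(x)A_{k,a}(y)=(1+xp)(1+xq)(1+yp)(1-xq)\cdot A_{k-1,a}(x)A_{k-1,a}(y).$$
By $p^2=q^2=0$ and $pqp=qpq$, the first four factors multiply to $1+(x+y)p+xy(qp-pq)$, which is symmetric. The product of the last two is symmetric by induction. ∎

*Proof of Lemma 2.* Expanding the product gives
$$A_k(x_1)\cdots A_k(x_N)=\sum_Cx^Cu_C.$$
Here $C=(C_1,\dots,C_N)$ runs over the sequences of subsets of $\{1,\dots,k\}$, and $x^C=\prod_jx_j^{|C_j|}$. The element $u_C$ is the product of the generators indexed by $C_1$ in decreasing order, then by $C_2$ in decreasing order, and so on.

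View $C_j$ as a column. Its entry $C_j(i)$ in row $i$ is its $i$-th smallest element, with $C_j(i)=\infty$ for $i>|C_j|$. Call $(i,j)$ a *violation* if $j<N$ and $C_j(i)>C_{j+1}(i)$. The sequences without violations are exactly the semistandard tableaux $T$ with entries at most $k$ and at most $N$ columns. For them, $x^Cu_C=x^{\alpha(T)}u_T$.

Let $\operatorname{Alt}$ denote antisymmetrization in $x_1,\dots,x_N$, and let $x^\delta=\prod_jx_j^{N-j}$. Our product is symmetric by Lemma 1, so
$$\operatorname{Alt}(x^\delta)\,A_k(x_1)\cdots A_k(x_N)=\sum_C\operatorname{Alt}(x^\delta x^C)\,u_C.\tag{8}$$
Recall that $s_\alpha(x_1,\dots,x_N)$ equals $\operatorname{Alt}(x^\delta x^\alpha)/\operatorname{Alt}(x^\delta)$ if $\alpha$ has at most $N$ parts, and is zero otherwise. It therefore suffices to show that the sequences with a violation contribute zero to (8).

Given such a sequence, select the violation $(i,j)$ with $i$ minimal and then $j$ maximal. Put $a=C_{j+1}(i)$, which is finite. Then $C_{j+1}$ has exactly $i$ elements that are at most $a$. The set $C_j$ has exactly $i-1$ such elements, and all of them are strictly less than $a$. This is because $C_j(i)>a$ and, if $i>1$, minimality of $i$ gives $C_j(i-1)\le C_{j+1}(i-1)<a$.

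Call the parts of $C_j$ and $C_{j+1}$ that exceed $a$ their *tails*. Replace the two tails by arbitrary subsets of $\{a+1,\dots,k\}$. This changes nothing in the rows above row $i$, and nothing in row $i$ to the right of column $j$. It also preserves $C_j(i)>a$. So the same triple $(i,j,a)$ is selected. Hence the sequences with a violation fall into classes, in each of which the two tails vary freely and everything else is fixed.

A letter less than $a$ and a letter greater than $a$ differ by at least two, so their generators commute. In $u_C$ we may therefore move the tail of $C_{j+1}$ to the left until it directly follows the tail of $C_j$. The sum of $x^\delta x^Cu_C$ over one class then has the form
$$M\cdot U\,A_{k,a}(x_j)\,A_{k,a}(x_{j+1})\,V,$$
where $U$ and $V$ are fixed products of generators and $M$ is a monomial. In $M$, the exponent of $x_j$ is $(N-j)+(i-1)$ and that of $x_{j+1}$ is $(N-j-1)+i$. These are equal. By Lemma 1 the sum is symmetric in $x_j$ and $x_{j+1}$, so $\operatorname{Alt}$ kills it. ∎

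### Sources of the methods

The elements $A_k(x)$, and the method of recognizing Schubert polynomials by the equation $\partial_kP=Pu_k$, are due to Fomin and Stanley [FS]. The use of inverses to treat double polynomials goes back to [FS, FK]. The convolution product used in [BKTY1] is the nilCoxeter product in another notation. Fulton [F, §§2, 4] uses the principle that an identity linear in each $c(k)$ may be checked at $c(k)=e(k)$. The proof of Lemma 2 is a Gessel–Viennot cancellation in the spirit of [FG], arranged with alternants as in [S]. The contribution of this note is the factorization into the $B_k$, their linearity, and the resulting proof of the Theorem.

## References

Numbered statements of [BKTY1], [BF] and [F] refer to the arXiv versions (for [BKTY1], that of November 2002).

[B1] A. S. Buch, *Stanley symmetric functions and quiver varieties*, J. Algebra 235 (2001), 243–260.

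[B2] A. S. Buch, *Alternating signs of quiver coefficients*, J. Amer. Math. Soc. 18 (2005), 217–237.

[BFR] A. S. Buch, L. M. Fehér and R. Rimányi, *Positivity of quiver coefficients through Thom polynomials*, Adv. Math. 197 (2005), 306–320.

[BF] A. S. Buch and W. Fulton, *Chern class formulas for quiver varieties*, Invent. Math. 135 (1999), 665–687; arXiv:math/9804041.

[BKTY1] A. S. Buch, A. Kresch, H. Tamvakis and A. Yong, *Schubert polynomials and quiver formulas*, Duke Math. J. 122 (2004), 125–143; arXiv:math/0211300.

[BKTY2] A. S. Buch, A. Kresch, H. Tamvakis and A. Yong, *Grothendieck polynomials and quiver formulas*, Amer. J. Math. 127 (2005), 551–567.

[EG] P. Edelman and C. Greene, *Balanced tableaux*, Adv. Math. 63 (1987), 42–99.

[FG] S. Fomin and C. Greene, *Noncommutative Schur functions and their applications*, Discrete Math. 193 (1998), 179–200.

[FK] S. Fomin and A. N. Kirillov, *The Yang–Baxter equation, symmetric functions, and Schubert polynomials*, Discrete Math. 153 (1996), 123–143.

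[FS] S. Fomin and R. P. Stanley, *Schubert polynomials and the nilCoxeter algebra*, Adv. Math. 103 (1994), 196–207.

[F] W. Fulton, *Universal Schubert polynomials*, Duke Math. J. 96 (1999), 575–594; arXiv:alg-geom/9702012.

[K] A. N. Kirillov, *Cauchy identities for universal Schubert polynomials*, arXiv:q-alg/9703047.

[KMS] A. Knutson, E. Miller and M. Shimozono, *Four positive formulae for type A quiver polynomials*, Invent. Math. 166 (2006), 229–325.

[L] C. Lenart, *A unified approach to combinatorial formulas for Schubert polynomials*, J. Algebraic Combin. 20 (2004), 263–299.

[M] I. G. Macdonald, *Notes on Schubert Polynomials*, LACIM, Université du Québec à Montréal, 1991.

[S] J. R. Stembridge, *A concise proof of the Littlewood–Richardson rule*, Electron. J. Combin. 9 (2002), Note 5.

[Y] A. Yong, *On combinatorics of quiver component formulas*, J. Algebraic Combin. 21 (2005), 351–371.
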